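\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bd}{\boldsymbol}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\TExt}{\wh{\operatorname{Ext}}{}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\lot}{\otimes^{\mathbf L}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
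\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoremS}{Theorem S}
\newtheorem*{Theorem1}{Theorem 1}
\newtheorem*{Theorem2}{Theorem 2}
\newtheorem*{Theorem3}{Theorem 3}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Rigidity of cohomology]{Rigidity of cohomology over\\
Gorenstein rings of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$, $N$ be finite modules over a Gorenstein local ring $R$ of
codimension at most $4$. We show that if $\Ext^n_R(M,N)$ vanishes for
$\dim R+13$ consecutive values of $n>\dim R$, then $\Ext^n_R(M,N)$ and
$\Ext^n_R(N,M)$ vanish for every $n>\dim R$. When $\wh R$ has no
embedded deformation, such a finite run of zeros, in $\Ext$ or in
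$\Tor$, forces $M$ or $N$ to have finite projective dimension. The
method also applies, in every codimension, to rings of small socle
degree.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout the paper $(R,\fm,k)$ is a Gorenstein local ring, $M$ and $N$
are finite $R$-modules, and
\[
d=\dim R,\qquad e=\edim R,\qquad c=\codim R=e-d\,.
\]
An \emph{embedded deformation} of the completion $\wh R$ is a
presentation $\wh R\cong Q/(\bd f)$, with $(Q,\fn)$ local and $\bd f$ a
non-empty $Q$-regular sequence in $\fn^2$. Our starting point is the
following result of \c Sega \cite[Theorems 1 and 2]{S}.

\begin{TheoremS}
Assume $c\le4$. If $\Ext^n_R(M,N)=0$ for $n\gg0$, then
$\Ext^n_R(M,N)$ and $\Ext^n_R(N,M)$ vanish for all $n>d$. If $\wh R$
has no embedded deformation, and $\Ext^n_R(M,N)=0$ for $n\gg0$ or
$\Tor^R_n(M,N)=0$ for $n\gg0$, then $M$ or $N$ has finite projective
dimension.
\end{TheoremS}

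The proof compares rational Poincar\'e series, and for this it needs
vanishing in all large degrees. The same hypothesis appears in the
extensions of the last assertion to other rings by Avramov, Iyengar,
Nasseh and Sather-Wagstaff \cite{AINS2}, Lyle and Monta\~no \cite{LM},
and Shekhar and Gupta \cite{SG}. We show that a bounded number of
degrees is enough.

For an integer $g\ge1$, we say that $R$ is \emph{$g$-rigid} if, for all
$M$ and $N$, the vanishing of $\Ext^n_R(M,N)$ for $g$ consecutive
values of $n>d$ implies its vanishing for all $n>d$, and the same is
true of $\Tor_n^R(M,N)$. Complete intersections are $(c+1)$-rigid; see
Murthy \cite{Mu} and Avramov and Buchweitz \cite[\S4]{AB}. Rigidity
theorems are also known for rings with $\fm^3=0$, see \cite[3.6]{HJ} and
\cite{HSV}, and for quasi-fiber products \cite{FJWW}.

Huneke and Jorgensen \cite{HJ} call $R$ \emph{Ext-bounded} if the gaps
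in the sequences $(\Ext^n_R(M,N))_n$ have bounded length. They prove
that such a ring is \emph{AB}, meaning that eventual vanishing of
$\Ext$ always starts by degree $d+1$, and they ask about the converse
\cite[\S6, Question~4]{HJ}. The rings in Theorem S are AB. As far as we
know, it has been open whether they are Ext-bounded, even for $c=3$.

Our first theorem confines all long runs of zeros to one interval of
bounded length. It also bounds $\Ext$ from below in terms of the Betti
numbers $\beta_n(M)$.

\begin{Theorem1}
Assume that $c\le4$ and that $\wh R$ has no embedded deformation. If $M$
and $N$ have infinite projective dimension, then the following hold.
\begin{enumerate}[{\quad\rm(1)}]
\item If $u,v>d$ and $\Ext^n_R(M,N)=0$ for all
$n\in[u,u+e]\cup[v,v+e]$, then $|u-v|\le c+3$. The same is true of
$\Tor_n^R(M,N)$.
\item Neither $\Ext^n_R(M,N)$ nor $\Tor_n^R(M,N)$ vanishes for $e+c+5$
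consecutive values of $n>d$.
\item There is an integer $r$ such that
\[
\sum_{i=0}^e\length\Ext^{n+i}_R(M,N)\ge2^{-e}\beta_{n-r}(M)
\quad\text{for all }n\gg0\,.
\]
\end{enumerate}
\end{Theorem1}

The proof is given in Section \ref{small}. It rests on an inequality,
proved in Section \ref{good}, by which vanishing of cohomology transfers
growth of Betti numbers from one module to the other. Working with DG
modules over the Koszul complex follows Avramov \cite{A1} and
\cite{AINS1}. Betti numbers of two modules were played against each
other, when $\fm^3=0$, in \cite[3.6]{HJ} and \cite{HSV}.

In Section \ref{deform} we drop the hypothesis on deformations.

\begin{Theorem2}
If $c\le4$, then $R$ is $(e+c+5)$-rigid. In particular, $R$ is
$(d+13)$-rigid and Ext-bounded. If $\Ext^n_R(M,N)=0$ for $e+c+5$
consecutive values of $n>d$, then also $\Ext^n_R(N,M)=0$ for all $n>d$.
\end{Theorem2}

This answers the question of Huneke and Jorgensen for $c\le 4$, and that
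range is optimal. Indeed, Jorgensen and \c Sega \cite{JS} construct an
artinian Gorenstein ring with $c=5$ and modules $M$, $N_q$ such that
$\Ext^n_R(M,N_q)\ne0$ exactly for $n=0,q-1,q$, where $q\ge 1$ is
arbitrary. That ring is not $g$-rigid for any $g$.

We do not claim that the number $e+c+5$ is optimal. In particular, we
have not been able to decide whether it can be replaced by a number
independent of $d$. Example \ref{grass} shows that such a number would
be at least $6$ already for $c=3$. Thus the bound $c+1$ for complete
intersections does not carry over.

The inequality of Section \ref{good} is available in any codimension.
In Section \ref{socle} we use it to prove:

\begin{Theorem3}
Assume $c\ge3$. Let $\bd x$ be a maximal $R$-regular sequence that is
linearly independent modulo $\fm^2$, and write $R/(\bd x)=Q/I$ with
$(Q,\fn)$ regular. If $\fn^{3t-3}\subseteq I\subseteq\fn^t$ for some
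$t\ge2$, then assertions {\rm(1)--(3)} of Theorem~{\rm1} hold for all
$R$-modules $M$, $N$ of infinite projective dimension.
\end{Theorem3}

For no $t$ can the exponent $3t-3$ be raised; see Remark \ref{sharp}.

\section{Tate cohomology and the Koszul complex}

In this section and the next $R$ is not regular. We let $K$ be the
Koszul complex on a minimal generating set of $\fm$, and we set
$M^*=\Hom_R(M,R)$. Unadorned tensor products are taken over $R$, and
$\Sigma$ is the shift functor. A finite module is called \emph{stable}
if it is non-zero, maximal Cohen-Macaulay, and has no non-zero free
direct summand.

\begin{chunk}\label{complete}
A stable module $M$ has a minimal complete resolution $F$. This is an
exact complex of finite free modules with $\partial F\subseteq\fm F$,
with $F^*$ exact, and with $\Coker(F_1\to F_0)=M$. For $a\in\mathbb Z$ we
set
\[
M_a=\Coker(F_{a+1}\to F_a)\quad\text{and}\quad\beta_a(M)=\rank F_a\,.
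\]
Each $M_a$ is stable, so $\beta_a(M)>0$ for all $a$. The module $M^*$ is
stable as well, and its complete resolution has $(F_{-a-1})^*$ in degree
$a$. Hence $\beta_a(M^*)=\beta_{-a-1}(M)$. From
$\RHom_R(k,M)\simeq\RHom_R(k\lot M^*,R)$ we obtain
\begin{equation}\label{bass}
\rank_k\Ext_R^{d+i}(k,M)=\beta_{-i-1}(M)\quad\text{for }i\ge0\,.
\end{equation}
\end{chunk}

\begin{chunk}\label{tate}
For stable modules $M$, $N$ and $n\in\mathbb Z$ set
\begin{align*}
\TExt^n_R(M,N)&=\HH^n(\Hom_R(F,N))\,,\\
\eps^n(M,N)&=\rank_k\HH^n(K\otimes\Hom_R(F,N))\,.
\end{align*}
The number $\eps^n(M,N)$ is finite, since $\fm$ annihilates the homology
in question. As $\Hom_R(F,R)$ is exact, dimension shifting gives
\begin{equation}\label{shift}
\eps^n(M_a,N_b)=\eps^{n+a-b}(M,N)\,.
\end{equation}
The complex $K$ lies in cohomological degrees $-e,\dots,0$. Truncating
$F$ at degree $0$ therefore yields the first formula below, and
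filtering $K$ by degree yields the second:
\begin{align}
\eps^n(M,N)&=\rank_k\Ext^n_R(M,K\otimes N)\quad\text{for }n\ge1\,,
\label{positive}\\
\eps^n(M,N)&\le\sum_{i=0}^e\binom ei\length\TExt_R^{n+i}(M,N)
\quad\text{for }n\in\mathbb Z\,.\label{bound}
\end{align}
\end{chunk}

The next lemma is a form of the duality for Tate cohomology that holds
with no assumption on the singular locus.

\begin{lemma}\label{duality}
If $M$, $N$ are stable, then $\eps^n(M,N)=\eps^{-n-c-1}(N,M)$ for all
$n\in\mathbb Z$.
\end{lemma}

\begin{proof}
Set $\tau_i(M,N)=\rank_k\HH_i(K\otimes F\otimes N)$. Dimension shifting
gives
\[
\tau_i(M_a,N)=\tau_{i+a}(M,N)=\tau_i(M,N_a)\,.
\]
For $i>e$ the number $\tau_i(M,N)$ is the rank of
$\HH_i(K\otimes(M\lot N))$, and so it is symmetric in $M$ and $N$.
Applying this to $M_a$ with $a\ll0$, we get $\tau_i(M,N)=\tau_i(N,M)$ for
all $i$. The description of the complete resolution of a dual module
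shows that $\tau_i(N^*,M)=\eps^{-i-1}(N,M)$.

Let $E$ be the injective hull of $k$. The complex $K\otimes N$ has
homology of finite length, so local duality gives
\[
\Hom_R(K\otimes N,E)\simeq\Sigma^d\RHom_R(K\otimes N,R)
\simeq\Sigma^{-c}K\otimes N^*.
\]
The Matlis dual of $K\otimes\Hom_R(F,N)$ is
$F\otimes\Hom_R(K\otimes N,E)$, and $F\otimes-$ preserves
quasi-isomorphisms of bounded complexes. Consequently
\[
\eps^n(M,N)=\tau_{n+c}(M,N^*)=\tau_{n+c}(N^*,M)=\eps^{-n-c-1}(N,M)\,.
\qedhere
\]
\end{proof}

\begin{chunk}\label{derived}
Let $\D(K)$ be the derived category of DG $K$-modules, and write $[X,Y]$
for its groups of morphisms. They are annihilated by $\fm$, so $\D(K)$
is $k$-linear. If $\HH_i(Y)=0$ for $i>n$, then passing to homology gives
an isomorphism $[\Sigma^nk,Y]\cong\HH_n(Y)$.

For an $R$-module $L$ there is an isomorphism
$K\otimes L\cong\Sigma^e\Hom_R(K,L)$ of DG $K$-modules. Thus adjunction
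gives
\begin{equation}\label{left}
[K\otimes L,\Sigma^nY]\cong\Ext^n_R(L,Y)
\end{equation}
and $[\Sigma^nk,K\otimes L]\cong\Ext_R^{e-n}(k,L)$. When $L$ is stable,
the last isomorphism and \eqref{bass} yield
\begin{equation}\label{right}
\rank_k[\Sigma^nk,K\otimes L]=\beta_{n-c-1}(L)\quad\text{for }n\le c\,.
\end{equation}
Recall also that $\HH_i(K\otimes L)=0$ for $i>c$ when $L$ is maximal
Cohen-Macaulay, and that $\HH_c(K)\cong k$.
\end{chunk}

\begin{chunk}\label{triangle}
Let $K_+$ be the kernel of the augmentation $K\to k$. Truncating $K_+$
below its top homology gives an exact triangle in $\D(K)$
\begin{equation}\label{tri}
\Sigma^ck\xrightarrow{\ \eta\ }K_+\xrightarrow{\ \psi\ }C
\xrightarrow{\ \delta\ }\Sigma^{c+1}k
\end{equation}
where $\HH_i(C)\cong\HH_i(K)$ for $0<i<c$, and $\HH_i(C)=0$ otherwise.
It is the analogue for $K$ of the almost split sequence
$0\to\fm\to R\oplus(\fm/\!\operatorname{soc}R)\to
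R/\!\operatorname{soc}R\to0$ of an artinian Gorenstein ring, cf.\
\cite[Chapter V]{ARS}.

A quasi-isomorphism of DG algebras that commutes with the augmentations
to $k$ induces an equivalence of derived categories that preserves $k$,
the augmentation ideal, and truncations. We may therefore compute $C$
over any DG algebra linked to $K$ by such maps.
\end{chunk}

\section{Good decompositions}\label{good}

The following notion takes the place of the good factorizations of
polynomials used in \cite{S}.

\begin{definition}
A \emph{good decomposition} of $C$ is an isomorphism in $\D(K)$
\[
C\cong\Sigma^jk^2\oplus\Sigma^ik\oplus C'
\]
for some DG module $C'$ and some integers $i$, $j$, which may be equal.
\end{definition}

For the rest of the section we fix a good decomposition. Note that
$0<i,j<c$. We set $s=c+1-j$ and, for a stable module $M$,
\[
\Delta_a(M)=\beta_a(M)-\beta_{a-s}(M)\,.
\]

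\begin{lemma}\label{convex}
If $M$ is stable, then $\Delta_a(M)>0$ for $a\gg0$ and $\Delta_a(M)<0$
for $a\ll0$.
\end{lemma}

\begin{proof}
Set $x_a=\beta_a(M)$ and $X=K\otimes M$. By \eqref{left}, the space
$[X,\Sigma^nk]$ has rank $x_n$ for $n\ge0$, and
$[X,\Sigma K]\cong\HH^1(K\otimes M^*)=0$. From the exact sequences
\[
[X,k]\to[X,\Sigma K_+]\to[X,\Sigma K]\quad\text{and}\quad
[X,\Sigma K_+]\to[X,\Sigma C]\to[X,\Sigma^{c+2}k]
\]
and the decomposition of $C$ we get
\[
x_0+x_{c+2}\ge\rank_k[X,\Sigma C]\ge2x_{j+1}+x_{i+1}>2x_{j+1}\,.
\]
Apply this to all the modules $M_a$ and $(M^*)_a$. Since $j+1+s=c+2$,
we obtain for every $n\in\mathbb Z$
\[
x_{n-j-1}+x_{n+s}>2x_n\quad\text{and}\quad x_{n-s}+x_{n+j+1}>2x_n\,.
\]
The second inequality for $n=a$ and the first for $n=a+j+1$ give
\[
\Delta_a(M)<x_{a+j+1}-x_a<\Delta_{a+c+2}(M)\,.
\]
Thus the integers $\Delta_a(M)$ increase strictly along each residue
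class modulo $c+2$.
\end{proof}

Here is the main step. We count morphisms that factor through sums of
copies of $\Sigma^jk$.

\begin{lemma}\label{key}
If $M$, $N$ are stable, then for all $a,b\in\mathbb Z$ one has
\[
\eps^{a-b+1}(M,N)\ge\Delta_a(M)\,\beta_{b-s}(N)-\beta_a(M)\,\Delta_b(N)\,.
\]
\end{lemma}

\begin{proof}
By \eqref{shift} we may replace $M$ by $M_a$ and $N$ by $N_{b+1}$, and so
assume $a=0$ and $b=-1$. With $x_n=\beta_n(M)$ and $y_n=\beta_n(N)$, the
assertion becomes
\begin{equation}\label{goal}
\eps^2(M,N)\ge2x_0y_{-s-1}-x_{-s}y_{-s-1}-x_0y_{-1}\,.
\end{equation}

Let $X_+$ be the kernel of $K\otimes M\to k\otimes M$. As
$k\otimes F_0\cong k\otimes M$, the exact sequence
$0\to M_1\to F_0\to M\to0$ induces an exact sequence of DG $K$-modules
\begin{equation}\label{ses}
0\to K\otimes M_1\xrightarrow{\ \alpha\ }K_+^{x_0}
\xrightarrow{\ \pi\ }X_+\to0\,.
\end{equation}
We use the letters $\eta$, $\psi$, $\delta$ also for the sums of $x_0$
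copies of the maps in \eqref{tri}.

We claim that $\pi\eta=0$. The map
$\HH_c(K\otimes M)\to\HH_c(K\otimes F_{-1})$ is injective, because
$M_{-1}$ is maximal Cohen-Macaulay. Its composite with
$\HH_c(K\otimes F_0)\to\HH_c(K\otimes M)$ is given by a matrix with
entries in $\fm$, so it is zero. Hence the latter map is zero. Since
$\HH_n(X_+)\cong\HH_n(K\otimes M)$ for $n\ge 1$, we see that
$\HH_c(\pi)=0$ and that $\HH_n(X_+)=0$ for $n>c$. The claim follows from
\ref{derived}. It shows that $\pi=\lambda\psi$ for some
$\lambda\in[C^{x_0},X_+]$.

Set $Y=\Sigma(K\otimes N)$. Formula \eqref{right} gives
\[
\rank_k[\Sigma^jk,Y]=y_{-s-1}\quad\text{and}\quad
\rank_k[\Sigma^{c+1}k,Y]=y_{-1}\,.
\]
Set $U=\Sigma^jk^{2x_0}$. The decomposition of $C$ provides morphisms
$\iota\colon U\to C^{x_0}$ and $\rho\colon C^{x_0}\to U$ with
$\rho\iota=\operatorname{id}_U$. Consider the $k$-linear map
\[
\Phi\colon[U,Y]\to[K\otimes M_1,Y]\,,\qquad\Phi(h)=h\rho\psi\alpha\,.
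\]
Its source has rank $2x_0y_{-s-1}$. Its target has rank $\eps^2(M,N)$,
by \eqref{left}, \eqref{positive} and \eqref{shift}. To prove
\eqref{goal} it thus suffices to show that the kernel of $\Phi$ has rank
at most $x_{-s}y_{-s-1}+x_0y_{-1}$.

Suppose $\Phi(h)=0$. By \eqref{ses} there is $f\in[X_+,Y]$ with
$h\rho\psi=f\pi=f\lambda\psi$. By \eqref{tri} there is then
$\gamma\in[\Sigma^{c+1}k^{x_0},Y]$ with $h\rho-f\lambda=\gamma\delta$.
Composing with $\iota$, we get
\[
h=f\lambda\iota+\gamma\delta\iota\,.
\]
As $\gamma$ varies, the morphisms $\gamma\delta\iota$ form a subspace of
$[U,Y]$ of rank at most $x_0y_{-1}$.

It remains to bound the rank of the subspace formed by the morphisms
$f\lambda\iota$. Since $[\Sigma^jk,\Sigma^{-1}k]=0$, the space
$[\Sigma^jk,X_+]$ embeds into $[\Sigma^jk,K\otimes M]$. By \eqref{right}
its rank $w$ is therefore at most $x_{-s}$. A basis of it defines a
morphism $\theta\colon\Sigma^jk^w\to X_+$. Expanding the components of
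$\lambda\iota$ in this basis, we can write $\lambda\iota=\theta\varphi$,
where $\varphi\colon U\to\Sigma^jk^w$ does not depend on $f$. So every
$f\lambda\iota=(f\theta)\varphi$ lies in the image of
$[\Sigma^jk^w,Y]\to[U,Y]$, which has rank at most $x_{-s}y_{-s-1}$.
\end{proof}

\begin{proposition}\label{window}
Let $M$, $N$ be stable modules.
\begin{enumerate}[{\quad\rm(1)}]
\item If $\eps^u(M,N)=0=\eps^v(M,N)$, then $|u-v|\le c+3$.
\item There is an integer $r$ with $\eps^n(M,N)\ge\beta_{n-r}(M)$ for
all $n\gg0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Assume $v-u\ge c+4$, and let $a$ be an integer with
$\Delta_a(M)\ge0$. Set $b=a+1-v$. Since $\eps^{a-b+1}(M,N)=0$, Lemma
\ref{key} gives $\Delta_b(N)\ge0$. Now set $a'=b+u+c+2$. Lemma
\ref{duality} yields
\[
\eps^{b-a'+1}(N,M)=\eps^{-u-c-1}(N,M)=\eps^u(M,N)=0\,,
\]
so Lemma \ref{key}, applied to the pair $(N,M)$, gives
$\Delta_{a'}(M)\ge0$. Note that
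\[
a'=a-(v-u-c-3)<a\,.
\]
By Lemma \ref{convex} there is an $a$ with $\Delta_a(M)\ge0$. Iterating
the argument, we find that $\Delta_a(M)\ge0$ for arbitrarily negative
$a$. This contradicts Lemma \ref{convex}.

(2) Use Lemma \ref{convex} to fix $b$ with $\Delta_b(N)<0$. For $a\gg0$
we have $\Delta_a(M)>0$, so Lemma \ref{key} gives
$\eps^{a-b+1}(M,N)\ge\beta_a(M)$.
\end{proof}

\begin{theorem}\label{general}
Let $R$ be a Gorenstein local ring for which $C$ has a good
decomposition. Assertions {\rm(1)--(3)} of Theorem {\rm1} hold for all
finite $R$-modules $M$, $N$ of infinite projective dimension, and $R$ is
$(e+c+5)$-rigid.
\end{theorem}

\begin{proof}
Removing free summands from the $d$th syzygies of $M$ and $N$ leaves
stable modules $M'$ and $N'$. Let $F$ be the complete resolution of
$M'$. For $n>d$ there are isomorphisms
\begin{align*}
\Ext^n_R(M,N)&\cong\HH^{n-d}(\Hom_R(F,N))\cong\TExt_R^n(M',N')\,,\\
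\Tor_n^R(M,N)&\cong\HH_{n-d}(F\otimes N)\cong\HH_{n-2d}(F\otimes N')
\cong\TExt_R^{2d-n-1}((M')^*,N')\,.
\end{align*}
By \eqref{bound}, if Tate cohomology vanishes in degrees $n,\dots,n+e$,
then $\eps^n=0$. So assertion (1) follows from Proposition
\ref{window}(1), applied to the pairs $(M',N')$ and $((M')^*,N')$.

A run of $e+c+5$ zeros starting in degree $u$ covers $[u,u+e]$ and
$[v,v+e]$ for $v=u+c+4$. Thus (2) follows from (1). Assertion (3)
follows from Proposition \ref{window}(2) and \eqref{bound}, since
$\beta_n(M')=\beta_{n+d}(M)$ for $n\ge1$.

Finally, if one of two modules over the Gorenstein ring $R$ has finite
projective dimension, then their $\Ext$ and $\Tor$ modules vanish in
degrees above $d$. Hence (2) implies that $R$ is $(e+c+5)$-rigid.
\end{proof}

\section{Gorenstein rings of small codimension}\label{small}

In this section we assume that $c\le4$ and that $R$ is not a complete
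intersection. Then $c=3$ or $c=4$. Write $\wh R=Q/I$ with $(Q,\fn)$
regular and $I\subseteq\fn^2$.

\begin{chunk}\label{classify}
The minimal $Q$-free resolution $A$ of $\wh R$ carries a structure of
graded-commutative DG algebra. This was proved by Buchsbaum and Eisenbud
\cite{BE} for $c=3$, and by Kustin and Miller \cite{KM1} and Kustin
\cite{K} for $c=4$. The algebra $H=k\otimes_QA$ has zero differential
and is isomorphic to $\HH(K)$. By Avramov and Golod \cite{AG}, the
pairings $H_i\times H_{c-i}\to H_c\cong k$ are perfect.

Set $l=\rank_kH_1-1$. When $c=4$ one has $\rank_kH_2=2l$ and
$\rank_kH_3=l+1$. The algebras $H$ are classified in \cite{BE},
\cite[2.2]{KM2} and \cite{K}; see also \cite[\S3]{A1} and \cite[2.1]{S}.
We need only the following numerical part of the classification.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
type & $c$ & $\rank_k(H_1H_1)$ & $\rank_k(H_1H_2)$ & restrictions\\ \hline
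$\mathbf G(l+1)$ & $3$ & $0$ & $1$ & $l\ge4$\\ \hline
$\mathbf{GGO}$ & $4$ & $0$ & $0$ & $l\ge5$\\ \hline
$\mathbf{GTE}$ & $4$ & $3$ & $3$ & $l\ge5$\\ \hline
$\mathbf{GH}(p)$ & $4$ & $p$ & $p+1$ & $l\ge5$, \ $1\le p\le l$\\ \hline
\end{tabular}
\end{center}
By Avramov \cite[3.1]{A1}, the ring $\wh R$ has an embedded deformation
precisely when $R$ has type $\mathbf{GH}(l)$.
\end{chunk}

\begin{proposition}\label{decompose}
If $R$ does not have type $\mathbf{GH}(l)$, then $C$ has a good
decomposition.
\end{proposition}

\begin{proof}
Let $K^Q$ be the Koszul complex of $Q$. The quasi-isomorphisms of
augmented DG algebras
\[
K\to K^Q\otimes_Q\wh R\leftarrow K^Q\otimes_QA\to H
\]
and \ref{triangle} allow us to replace $K$ by $H$ and $C$ by $H_+/H_c$,
where $H_+=H_{\ge1}$.

Let $V$ be a graded subspace of $H_1\oplus\dots\oplus H_{c-1}$ such that
$H_+V\subseteq H_c$ and $V\cap H_+^2=0$. Then $V$ is a submodule of
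$H_+/H_c$ on which $H_+$ acts trivially. Any graded complement of $V$
containing $H_+^2/H_c$ is also a submodule. So $V$ is a direct summand
of $H_+/H_c$, and it is a sum of shifts of $k$. It thus suffices to find
such a $V$ with $\rank_kV\ge3$ and $\rank_kV_j\ge2$ for some $j$.

When $c=3$ we take $V=H_1$, which has rank $l+1\ge5$.

Assume $c=4$. The table shows that $\rank_k(H_1H_1)\le l-1$ and
$\rank_k(H_1H_2)\le l$. Let $W\subseteq H_2$ be the orthogonal of
$H_1H_1$ under the pairing on $H_2$. Then $H_1(H_1W)=0$, so $H_1W=0$ by
duality. Let $V_2$ be a complement of $W\cap H_1H_1$ in $W$, and let
$V_3$ be a complement of $H_1H_2$ in $H_3$. We have
\[
\rank_kV_2\ge2l-2\rank_k(H_1H_1)\ge2\quad\text{and}\quad
\rank_kV_3\ge1\,,
\]
so $V=V_2\oplus V_3$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem {\rm1}]
The ring $R$ is not regular, because it has a module of infinite
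projective dimension. Since $\wh R$ has no embedded deformation, $R$ is
not a complete intersection, and by \ref{classify} it does not have type
$\mathbf{GH}(l)$. Now apply Proposition \ref{decompose} and Theorem
\ref{general}.
\end{proof}

Runs of zeros longer than those over complete intersections of the same
codimension do occur.

\begin{example}\label{grass}
Let $G\subseteq\mathbb P^9$ be the Grassmannian of planes in
$\mathbb C^5$, and let $R$ be the local ring at the vertex of the affine
cone over $G$. It is a Gorenstein isolated singularity of type
$\mathbf G(5)$, with $d=7$ and $c=3$. Let $\mathcal U$ be the dual of the
tautological subbundle.

By Bott's theorem \cite{Bo}, the bundle $(\Sym^r\mathcal U)(n)$ can have
cohomology in a degree other than $0$ and $6$ only if $n+3<0$ and
$n+r+4>2$. For $r\le2$ this never happens. Hence
$\bigoplus_n\HH^0(G,\mathcal U(n))$ localizes to a stable $R$-module $M$
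of rank $2$, which is free on the punctured spectrum. As
$\mathcal U^*\otimes\mathcal U\cong\mathcal O_G\oplus
(\Sym^2\mathcal U)(-1)$, we get
\[
\Ext^i_R(M,M)\cong\bigoplus_{n\in\mathbb Z}
\HH^i(G,(\mathcal U^*\otimes\mathcal U)(n))=0
\quad\text{for }1\le i\le d-2=5\,.
\]
Thus $\Ext^n_R(M_{-7},M)=0$ for $8\le n\le12$. By Theorem 1 these modules
do not vanish for all $n>7$, so $R$ is not $5$-rigid.
\end{example}

\section{Embedded deformations}\label{deform}

The remaining rings of codimension at most $4$ are handled by a standard
change of rings argument, cf.\ \cite[3.2]{HJ}.

\begin{lemma}\label{hypersurface}
Assume $\wh R\cong Q/(f)$ for a local ring $Q$ and a $Q$-regular element
$f$. If $Q$ is $g$-rigid, then $R$ is $(g+1)$-rigid.
\end{lemma}

\begin{proof}
By faithful flatness we may assume $R=\wh R$. There is an exact sequence
\begin{multline*}
\Ext^n_R(M,N)\to\Ext^n_Q(M,N)\to\Ext^{n-1}_R(M,N)\\
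\to\Ext^{n+1}_R(M,N)\to\Ext^{n+1}_Q(M,N)\,.
\end{multline*}
Suppose $\Ext^n_R(M,N)=0$ for $u\le n\le u+g$, where $u>d$. Then
$\Ext^n_Q(M,N)=0$ for $u+1\le n\le u+g$, and hence for all
$n>\dim Q=d+1$. It follows that $\Ext^n_R(M,N)\cong\Ext^{n+2}_R(M,N)$ for
$n>d$. Two consecutive ones among these modules are zero, so all of them
are. The change of rings sequence for $\Tor$ is used in the same way.
\end{proof}

\begin{proof}[Proof of Theorem {\rm2}]
Regular rings are $1$-rigid, so Lemma \ref{hypersurface} shows that
complete intersections are $(c+1)$-rigid. Assume that $R$ is not a
complete intersection. If it does not have type $\mathbf{GH}(l)$, then
it is $(e+c+5)$-rigid by Proposition \ref{decompose} and Theorem
\ref{general}.

Otherwise $c=4$, and by \ref{classify} we have $\wh R\cong Q/(f)$ for a
local ring $(Q,\fn)$ and a regular element $f\in\fn^2$. The ring $Q$ is
Gorenstein, it is not a complete intersection, and it has embedding
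dimension $e$ and codimension $3$. By the preceding case it is
$(e+8)$-rigid. Lemma \ref{hypersurface} shows that $R$ is $(e+9)$-rigid,
and $e+9=e+c+5$.

Since $e+c+5=d+2c+5\le d+13$, the ring $R$ is $(d+13)$-rigid. A run of
$2d+13$ zeros in positive degrees contains $d+13$ consecutive degrees
above $d$, so $R$ is Ext-bounded. The last assertion now follows from
Theorem S.
\end{proof}

\section{Rings of small socle degree}\label{socle}

In this section the codimension is arbitrary. We first construct an
auxiliary ideal in the Koszul complex of a regular ring.

\begin{lemma}\label{ideal}
Let $(Q,\fn,k)$ be a regular local ring with Koszul complex $K^Q$, and
let $t\ge2$. There is a DG ideal $\fa$ of $K^Q$ with $\HH(\fa)=0$ and
$\fn^tK^Q\subseteq\fa\subseteq\fn^{t-1}K^Q$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_m$ be a regular system of parameters, and let $T_S$,
for $S\subseteq\{1,\dots,m\}$, be the standard basis of $K^Q$. Let $W$ be
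the set of elements $z^\nu T_S$ with $|\nu|=t-1$ such that $S$ contains
the largest index in $S\cup\operatorname{supp}\nu$. Then
$\fa=\fn^tK^Q+QW$ is a DG ideal, and it satisfies the required
inclusions.

Filter $K^Q_i$ by the submodules $\fn^{p-i}K^Q_i$. The associated graded
complex is the Koszul complex of $k[z_1,\dots,z_m]$. Its component of
multidegree $\mu\ne0$ is exact, and it has a basis indexed by the subsets
$S\subseteq\operatorname{supp}\mu$. In each homological degree, the
elements indexed by the subsets that contain the largest index in
$\operatorname{supp}\mu$ span a complement of the cycles.

The component of $\operatorname{gr}\fa$ in multidegree $\mu$ consists of
this complement in homological degree $|\mu|-t+1$, of everything in
lower degrees, and of nothing in higher degrees. Hence it is exact. The
component of multidegree $0$ is zero. The induced filtration of $\fa$ is
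$\fn$-stable and $\operatorname{gr}\fa$ is exact, so $\fa$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem {\rm3}]
Extend $\bd x$ to a minimal generating set of $\fm$. The natural map
from $K$ to the Koszul complex of $R/(\bd x)$ is a quasi-isomorphism. By
Theorem \ref{general} and \ref{triangle}, it suffices to show that $C$
has a good decomposition when $R=Q/I$ is artinian. In that case $e=c$
and $\rank_k\HH_1(K)\ge c\ge3$, so it is enough to prove that $C$ is
isomorphic to
\[
V=\bigoplus_{0<i<c}\Sigma^i\HH_i(K)\,,
\]
on which $K$ acts through $k$.

Take $\fa$ as in Lemma \ref{ideal}, and set $\fb=\fa/IK^Q$. This is a DG
ideal of $K$, and $\fb^3\subseteq\fm^{3t-3}K=0$. The augmentation of
$B=K/\fb=K^Q/\fa$ is a quasi-isomorphism. Hence so is the inclusion
$\fb\subseteq K_+$, and every DG $B$-module is isomorphic in $\D(K)$ to a
sum of shifts of $k$. This applies in particular to $\fb/\fb^2$.

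The annihilator $(0:_K\fb)$ is isomorphic to
$\Hom_K(B,K)\cong\Sigma^c\Hom_R(B,R)$. As $R$ is self-injective, its
homology is concentrated in degree $c$. So the map $\fb\to K/(0:_K\fb)$
is injective on $\HH_i$ for $i<c$. It factors through $\fb/\fb^2$,
because $\fb^3=0$. Therefore $\HH_i(\fb)\to\HH_i(\fb/\fb^2)$ is injective
for $i<c$.

Since $\fb/\fb^2$ is a sum of shifts of $k$, we can choose a morphism
$\fb/\fb^2\to V$ in $\D(K)$ such that the composite
$K_+\simeq\fb\to\fb/\fb^2\to V$ is bijective on $\HH_i$ for $i<c$. We have
$[\Sigma^ck,V]=0$, so by \eqref{tri} this composite factors through a
morphism $C\to V$. The latter is bijective in homology.
\end{proof}

\begin{remark}\label{sharp}
For $t=2$, Theorem 3 applies to the artinian rings with $\fm^3=0$ and
$c\ge3$, where \cite[3.6]{HJ} gives a smaller bound. It also applies to
compressed artinian Gorenstein rings with $c\ge3$ and socle degree
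$\sigma$, where $2\le\sigma\ne3$, because one can then take
$t=\lceil(\sigma+1)/2\rceil$; see Rossi and \c Sega \cite[\S4]{RS}. For
these rings Shekhar and Gupta \cite{SG} proved that vanishing of
$\Tor^R_n(M,N)$ for all $n\gg0$ forces $M$ or $N$ to be free.

The exponent in Theorem 3 cannot be raised. The ring
$R=k[[x,y,z]]/(x^t,y^t,z^t)$ has $\fm^{3t-2}=0$. Its modules $M=R/(x)$
and $N=R/(y)$ have infinite projective dimension, yet $\Ext^n_R(M,N)$ and
$\Tor_n^R(M,N)$ vanish for all $n>0$.
\end{remark}

\end{document}
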